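\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\phi{\varphi}
\def\epsilon{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\dv}{div}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\sh}{\mathrm{sh}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
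\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{cl}{Claim}

\title[Higher Du Bois singularities and polarized endomorphisms]{Higher Du Bois singularities of normal varieties admitting a polarized endomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a normal complex projective variety with an int-amplified endomorphism is pre-$m$-Du Bois for every $m$, and that so are all its local quasi-\'etale covers. For $\Q$-Gorenstein varieties, the case $m=0$ already contains log canonicity. The proof rests on a structure theorem for finite endomorphisms of complete local rings which need not be contracting. We also show that log canonicity, in the non-$\Q$-Gorenstein sense, requires only sufficiently positive maps from a fixed variety.
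\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a surjective endomorphism of a normal complex projective variety $X$. It is called \emph{int-amplified} if $f^*H-H$ is ample for some ample $H$; non-invertible polarized endomorphisms are the basic examples. For such a polarized $f$, Broustet and H\"oring \cite{BH} proved that $X$ is log canonical provided that it is $\Q$-Gorenstein. Yoshikawa \cite[Theorem 1.4, Corollary 7.5]{Yos18} proved that, for int-amplified $f$, the variety $X$ is always valuative log canonical. More recently he showed that $X$ is of Calabi--Yau type if it is $\Q$-Gorenstein or of klt type \cite{Yos26}.

These results concern forms of top degree. Forms of all degrees are governed by the graded pieces $\DB^p_X$ of the Du Bois complex. Following \cite{SVV}, we call $X$ \emph{pre-$m$-Du Bois} if $\mathcal H^j(\DB^p_X)=0$ for all $j>0$ and $p\le m$. We say \emph{pre-$\infty$-Du Bois} if this holds for every $m$. These conditions are related to log canonicity as follows.
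\begin{itemize}
\item A normal variety is pre-$0$-Du Bois if and only if it is Du Bois.
\item If $X$ is $\Q$-Gorenstein and its local index one covers are Du Bois, then $X$ is log canonical \cite[Theorem 3.6]{Kov}.
\item A Gorenstein terminal Fano variety need not be pre-$\infty$-Du Bois (Example \ref{odp}). Thus this property follows neither from log canonicity nor from being of Calabi--Yau type.
\end{itemize}

Kawakami, Witaszek and Yoshikawa \cite[Theorem 1.1]{KWY} proved that a normal \emph{isolated} singularity with a finite \emph{contracting} endomorphism is pre-$\infty$-Du Bois. Here an endomorphism $\phi$ of a local ring is contracting if $\phi^e(\m)\subset\m^2$ for some $e$. Their Theorem 3.1 replaces the closed point by a totally invariant pre-$m$-Du Bois subset with regular complement, along which the map contracts. The singular locus of a variety with a polarized endomorphism need not be totally invariant, and the map need not contract even at a totally invariant isolated singularity (Example \ref{noncontr}). So the following question remains.

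\begin{ques}\label{question}
Is every normal complex projective variety with a non-invertible polarized endomorphism pre-$\infty$-Du Bois?
\end{ques}

We answer it affirmatively. The local version of our result removes each of the two hypotheses of \cite[Theorem 1.1]{KWY}. The degree condition in (1) is the one used for log canonicity in \cite[Theorem 1.3]{Yos18}.

\begin{thm}[Theorem \ref{local}, Corollary \ref{contr}]\label{introlocal}
Let $(R,\m,\kappa)$ be a normal local domain essentially of finite type over $\C$, with a finite $\C$-algebra endomorphism $\phi$. Then $R$ is pre-$\infty$-Du Bois in each of the following cases.
\begin{enumerate}
\item $\deg\phi>[\kappa:\phi(\kappa)]$, and the punctured spectrum is pre-$\infty$-Du Bois.
\item $\phi$ is contracting.
\end{enumerate}
\end{thm}

As in \cite{KWY}, we play the injectivity of pullback, which comes from Kim's trace \cite{Kim}, against the vanishing of pullbacks to high order. For other uses of traces of forms in this subject see \cite{KT,MY}. Two further ingredients are needed. The first is a vanishing statement in the $h$-topology which makes no smoothness assumption (Proposition \ref{deep}). The second deals with the directions that are not contracted.

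\begin{thm}[Proposition \ref{fitting}, Theorem \ref{equidim}]
Let $B$ be a complete normal local domain over $\C$ with algebraically closed residue field. Let $\phi$ be a finite $\C$-algebra endomorphism of $B$ which is not an automorphism. Then $B=A\oplus\fp$, where $A$ is a complete normal local subring with $\phi(A)=A$, and $\fp$ is an ideal on which $\phi$ is topologically nilpotent. Every component of the closed fiber of $\Spec B\to\Spec A$ has positive dimension and has codimension $\dim A$.
\end{thm}

By the last assertion, a failure of the pre-$\infty$-Du Bois property on $A$ would spread along a positive-dimensional subset of $\Spec B$. This cannot happen at a generic point of the locus where the property fails. We obtain part (1) of our main theorem in this way.

\begin{thm}[Theorem \ref{global}, Corollary \ref{lc}]\label{main}
Let $X$ be a normal complex projective variety with an int-amplified endomorphism.
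\begin{enumerate}
\item Let $U\to X$ be \'etale, and let $U'\to U$ be a finite cover which is normal and \'etale in codimension one. Then $U'$ is pre-$m$-Du Bois for every $m$. In particular, so is $X$.
\item The log discrepancies of $X$ in the sense of \cite{BdFF} are nonnegative. In particular, $X$ is valuative log canonical.
\end{enumerate}
\end{thm}

Thus Theorem \ref{main} contains \cite[Theorem 1.4]{Yos18}. For $\Q$-Gorenstein $X$, that theorem is the case $m=0$ of (1) applied to index one covers. Part (2) is a special case of Theorem \ref{bound}, in which the iterates of an endomorphism are replaced by arbitrary surjections from a fixed variety. We do not know whether (1) holds in that generality, and we do not obtain a local normal form for the singularities of $X$.

\section{Du Bois complexes}

In this section, we extend the cohomology of Du Bois complexes to arbitrary algebras, so that we may pass to completions. We then prove the vanishing statement mentioned above.

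\subsection{Definitions and first properties}

\begin{conv}
All rings are $\C$-algebras and all homomorphisms are $\C$-linear. Local rings are Noetherian. A finite endomorphism of a local domain is local, and it is injective for dimension reasons. A \emph{quasi-\'etale cover} of a normal scheme is a finite normal cover which is \'etale in codimension one.
\end{conv}

Let $\Omega^p_h$ be the sheafification of $\Omega^p$ for the $h$-topology on separated schemes of finite type over $\C$. For a finitely generated algebra $P$, put
\[
H^{p,j}(P):=H^j_h(\Spec P,\Omega^p_h).
\]
We use the following known facts.

\begin{prop}\label{facts}
Let $P$ be finitely generated and put $T=\Spec P$.
\begin{enumerate}
\item $H^{p,j}(P)=\Gamma(T,\mathcal H^j(\DB^p_T))$. This is a finite $P$-module, it depends only on $T_{\rm red}$, and it vanishes if $p$ or $j$ exceeds $\dim T$. If $T$ is smooth, then $\DB^p_T=\Omega^p_T$.
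\item If $P\to P'$ is \'etale, then $H^{p,j}(P')=H^{p,j}(P)\otimes_PP'$. Moreover,
\[
H^{p,j}(P[t])=H^{p,j}(P)[t]\oplus H^{p-1,j}(P)[t]\,dt .
\]
\item Let $i\colon\Spec P/I\to T$ be a closed immersion, and let $\sK$ be the kernel of $\Omega^p_h\to i_*\Omega^p_h$ on the $h$-site of $T$. Then
$H^j_h(T,\sK)\to H^{p,j}(P)\to H^{p,j}(P/I)$
is exact.
\item If $P\subset P'$ is a finite extension of normal domains, then the map $H^{p,j}(P)\to H^{p,j}(P')$ is injective.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), see \cite[Sections 6 and 7]{HJ}. Statement (2) follows by base change of a hyperresolution. Statement (3) follows from \cite[Lemma 7.26]{HJ}, and (4) from \cite[Corollary 1.3]{Kim}.
\end{proof}

\begin{defn}
For any algebra $B$, let $H^{p,j}(B):=\varinjlim H^{p,j}(P)$, where $P$ runs over the finitely generated subalgebras. We call $B$ \emph{pre-$\infty$-Du Bois} if $H^{p,j}(B)=0$ for all $p$ and all $j>0$.

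A local ring $(B,\m)$ has \emph{bounded defect} if there are integers $c,n\geq1$ such that, for all $p$, we have $\m^cH^{p,j}(B)=0$ for $j>0$ and $H^{p,j}(B)=0$ for $j>n$.
\end{defn}

Each $H^{p,j}(B)$ is a $B$-module. Since finitely generated $\C$-algebras are finitely presented, the functor $H^{p,j}$ commutes with filtered colimits. Hence Proposition \ref{facts}(2) holds for all algebras, and $H^{p,j}$ commutes with localization. In particular, $H^{p,j}(\sO_{X,x})=\mathcal H^j(\DB^p_X)_x$. A local ring essentially of finite type over $\C$ therefore has bounded defect if its punctured spectrum is pre-$\infty$-Du Bois.

\begin{lem}\label{descent}
\
\begin{enumerate}
\item If $B\subset B'$ is a finite extension of normal domains, then the map $H^{p,j}(B)\to H^{p,j}(B')$ is injective.
\item Let $(B,\m)\to(B',\m')$ be a flat local homomorphism with $B$ excellent and $\m B'=\m'$. Then $H^{p,j}(B)\to H^{p,j}(B')$ is injective. If $B$ is normal, or has bounded defect, then the same holds for $B'$.
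\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that a class defined over a finitely generated $P\subset B$ vanishes over a finitely generated $P'$, where $P\subset P'\subset B'$. Adjoin to $P$ the coefficients of integral equations for generators of $P'$, and normalize. Then enlarge $P'$ accordingly and normalize it too. The new rings still lie in $B$ and $B'$, and Proposition \ref{facts}(4) applies to them.

(2) The closed fiber is a field of characteristic zero, so $B\to B'$ is regular by Andr\'e's theorem \cite{And}. In particular, normality ascends. By Popescu's theorem \cite{Pop}, $B'$ is a filtered colimit of smooth $B$-algebras. Localizing these at the preimages of $\m'$, we write $B'=\varinjlim B_\alpha$. Each $B_\alpha$ is faithfully flat over $B$ and is a localization of an \'etale algebra over a polynomial ring over $B$.

By Proposition \ref{facts}(2), $H^{p,j}(B_\alpha)$ is a direct sum of modules $H^{p-i,j}(B)\otimes_BB_\alpha$. The pullback from $B$ is the map $u\mapsto u\otimes1$ into the summand with $i=0$. Passing to the colimit gives the remaining assertions.
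\end{proof}

\subsection{Pullbacks vanishing to high order}

The next proof uses the Skoda complex, borrowed from the theory of multiplier ideals \cite[Section 9.6]{Laz}.

\begin{prop}\label{deep}
Let $(B,\m)$ be a local ring with bounded defect. Let $P$ be an algebra and $I\subset P$ an ideal. Let $j>0$, and let $u\in H^{p,j}(P)$ be a class which vanishes in $H^{p,j}(P/I)$. Then there is an integer $N$ such that every homomorphism $g\colon P\to B$ with $g(I)\subset\m^N$ sends $u$ to zero in $H^{p,j}(B)$.
\end{prop}

\begin{proof}
After replacing $P$ by a subalgebra, and $I$ by its intersection with that subalgebra, we may assume that $P$ is finitely generated. We use the notation of Proposition \ref{facts}(3).

\smallskip\noindent\textbf{Step 1.}
Let $\sK_\ell\subset\sK$ be the subsheaf generated by the sections $a\omega$, where $U$ is affine over $T$, $\omega\in\Omega^p_h(U)$, $a\in\sO(U)$ and $a^\ell\in I\sO(U)$. These subsheaves increase with $\ell$. We show that their union is $\sK$.

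The question is $h$-local. By resolution of singularities, we may consider a section $\omega$ of $\sK$ on a smooth connected affine $U$ with \'etale coordinates $z_i$, such that $I\sO(U)$ is zero or is generated by $z_1^{a_1}\cdots z_s^{a_s}$ with all $a_i>0$. In the first case $\omega=0$. In the second, write $\omega=\sum h_Jdz_J$. Since $\omega$ restricts to zero on $\{z_i=0\}$ for $i\le s$, the function $z_i$ divides $h_J$ whenever $i\le s$ and $i\notin J$. On the cover given by $z_i=t_i^2$ for $i\le s$, the form $\omega$ is thus divisible by $t_1\cdots t_s$. A power of this product lies in the ideal generated by $I$, as required.

Every $h$-covering has a finite refinement, so $h$-cohomology commutes with filtered colimits of sheaves. Hence $u$ comes from $H^j_h(T,\sK_\ell)$ for some $\ell$.

\smallskip\noindent\textbf{Step 2.}
Let $c,n$ be as in the definition of bounded defect, and let $x_1,\dots,x_r$ generate $\m$. Put $y_i=x_i^{cn}$ and $N=rcn\ell(r+1)$. Suppose that $g(I)\subset\m^N$. Choose a finitely generated $Q\subset B$ which contains $g(P)$ and the $x_i$, and is so large that
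\[
g(I)\subset\fb^{\ell(r+1)},\qquad\text{where }\fb=(y_1,\dots,y_r)Q .
\]
On the $h$-site of $Y=\Spec Q$, let $\sF_i$ be the subsheaf $\fb^i\Omega^p_h$. Every object of this site is covered by smooth connected affine schemes $U$ on which $\fb$ is zero or is generated by one of the $y_i$. On such a $U$, normality shows that $a^\ell\in\fb^{\ell(r+1)}\sO(U)$ implies $a\in\fb^{r+1}\sO(U)$. Therefore $\sK_\ell|_Y\subset\sF_{r+1}$.

Let $K$ be the Koszul complex of $y_1,\dots,y_r$, placed in degrees $-r,\dots,0$. The complex $K\otimes\Omega^p_h$ contains the subcomplex
\[
0\to{\textstyle\bigwedge^r}\C^r\otimes\sF_1\to\cdots\to\C^r\otimes\sF_r\to\sF_{r+1}\to0 .
\]
This subcomplex is exact. Indeed, evaluate the underlying complex of presheaves on a scheme $U$ as above. If $\fb\sO(U)=0$, all terms vanish. If $\fb\sO(U)$ is generated by $y_1\ne0$, say, we get the Koszul complex of $1,y_2/y_1,\dots,y_r/y_1$ on $\Omega^p(U)$.

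Hence $\sF_{r+1}\to K\otimes\Omega^p_h$ factors through an exact complex. The image of $u$ in $\mathbb H^j_h(Y,K\otimes\Omega^p_h)$ is therefore zero.

\smallskip\noindent\textbf{Step 3.}
Fix an injective resolution of $\Omega^p_h$ as a sheaf of $\sO_h$-modules on the $h$-site of $\Spec\C$. Evaluate it on the spectra of the finitely generated subalgebras of $B$ and take the colimit. This gives a complex $C$ of $B$-modules with $H^i(C)=H^{p,i}(B)$. By Step 2, the image of $u$ in $H^j(C)$ vanishes in $H^j(K\otimes C)$.

The truncation $C'=\tau_{\ge1}C$ has cohomology only in degrees $1,\dots,n$, and this cohomology is killed by $\m^c$. So each $y_i=(x_i^c)^n$ acts as zero on $C'$ in the derived category of $B$. Thus $K\otimes C'$ is obtained by successively taking cones of zero maps, and $C'\to K\otimes C'$ is split injective. It follows that $H^j(C)=H^j(C')\to H^j(K\otimes C')$ is injective. This map factors through $H^j(K\otimes C)$, which completes the proof.
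\end{proof}

\section{Finite endomorphisms of complete local rings}

In this section, we separate a finite endomorphism into an invertible part and a contracting part. We then show that the resulting fibration has closed fiber of the expected dimension.

\subsection{Contracting endomorphisms}

We recall the linear form of Chevalley's lemma.

\begin{thm}[{\cite{Swa}; see also \cite[Section 2]{HKV}}]\label{chev}
Let $(R,\m)$ be an excellent normal local domain and $\fq$ a prime ideal. Then there is an integer $c\geq1$ such that $\fq^{(ci)}\subset\m^i$ for all $i\geq1$.
\end{thm}

For a finite endomorphism $\phi$ of such a ring and $x\in R$, we write the characteristic polynomial of $x$ for the extension $\phi^e(\Frac R)\subset\Frac R$ as
\[
T^\delta+\phi^e(b_{e,1}(x))T^{\delta-1}+\dots+\phi^e(b_{e,\delta}(x)),\qquad\delta=\deg\phi^e .
\]
Here $b_{e,i}(x)\in R$ by normality.

\begin{lem}\label{order}
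In this situation, let $w$ be a discrete valuation centered at $\m$ such that $w(\phi^e(\m))\to\infty$. Fix a prime $\fq$. If nonzero elements $x_e\in R$ satisfy $b_{e,i}(x_e)\in\fq^{(i)}$ for all $e$ and $i$, then $w(x_e)\to\infty$.
\end{lem}

\begin{proof}
By Theorem \ref{chev}, we have $\fq^{(i)}\subset\m^a$ with $a=\max\{1,\lfloor i/c\rfloor\}\ge i/2c$. Since $x_e$ is a root of its characteristic polynomial,
\[
w(x_e)\ge\min_i\frac{w(\phi^e(b_{e,i}(x_e)))}{i}\ge\frac{w(\phi^e(\m))}{2c}.\qedhere
\]
\end{proof}

We deduce that a contracting endomorphism preserves no moving linear system.

\begin{lem}\label{system}
Let $D$ be a complete local domain of positive dimension with an algebraically closed coefficient field $k$. Let $\phi$ be a finite contracting endomorphism with $\phi(k)=k$. Let $\Lambda\subset\Frac D$ be a nonzero finite-dimensional $k$-subspace such that $\phi(\Lambda)=\lambda\Lambda$ for some $\lambda\in\Frac D$. Then $\dim_k\Lambda=1$.
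\end{lem}

\begin{proof}
The normalization of $D$ is local and finite over $D$, and has residue field $k$. The map $\phi$ extends to it. Choose a discrete valuation $w$ centered at its maximal ideal $\m$. A power of $\m$ lies in the ideal generated by $\m_D$, so $w(\phi^e(\m))\to\infty$. We replace $D$ by its normalization, and we rescale $\Lambda$ so that $\Lambda\subset D$. Let $f=\Spec\phi$.

Let $F\geq0$ be the coefficientwise minimum of the Weil divisors $\dv(x)$ for $0\ne x\in\Lambda$, and put $\Gamma_x=\dv(x)-F\geq0$. Suppose that $\dim_k\Lambda\ge2$. Then $\Gamma_x\ne0$ for some $x$. Otherwise, for linearly independent $x,x'\in\Lambda$, the element $x/x'-a$ would be a unit of $D$ for every $a\in k$, which is impossible. Fix such an $x$ and a component $\fq$ of $\Gamma_x$.

Write $\phi^e(\Lambda)=\lambda_e\Lambda$ and put $x_e=\phi^e(x)/\lambda_e\in\Lambda$. Finite pullback commutes with coefficientwise minima, so $(f^e)^*F=\dv(\lambda_e)+F$. Hence
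\[
\dv(x_e)=F+(f^e)^*\Gamma_x\ge(f^e)^*[\fq].
\]
If $t$ is a uniformizer of $D_\fq$, this means that $x_e/\phi^e(t)$ is integral over $\phi^e(D_\fq)$. Therefore $b_{e,i}(x_e)\in t^iD_\fq\cap D=\fq^{(i)}$, and Lemma \ref{order} gives $w(x_e)\to\infty$. But $w$ is trivial on $k$, so it takes at most $\dim_k\Lambda$ values on $\Lambda\setminus\{0\}$. This is a contradiction.
\end{proof}

\subsection{The invertible part}

\begin{conv}\label{complete}
In this subsection, $(B,\m,k)$ is a complete normal local domain with $k$ algebraically closed, and $\phi$ is a finite endomorphism of $B$ which is not an automorphism. Note that $\phi$ induces an automorphism of $k$.
\end{conv}

The following is a version of Fitting's decomposition.

\begin{prop}\label{fitting}
There is a decomposition $B=A\oplus\fp$ into a subring and an ideal, with the following properties.
\begin{enumerate}
\item $\phi$ restricts to an automorphism of $A$. For every $N$ we have $\phi^e(\fp)\subset\m^N$ for $e\gg0$.
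\item $A$ is a complete normal local domain with residue field $k$, and $\m^i\cap A=\m_A^i$ for all $i$.
\item $\m$ is not a minimal prime of $\m_AB$.
\end{enumerate}
\end{prop}

\begin{proof}
On $B_N=B/\m^N$, the kernels of the maps $\phi^e$ stabilize to an ideal $\fp_N$. For large $e$, the images $\phi^e(B_N)\simeq B_N/\fp_N$ form a descending chain of Artinian local subrings. They have the same length and all surject onto $k$, so they coincide. Call this subring $A_N$. Then $B_N=A_N\oplus\fp_N$, and $\phi$ is bijective on $A_N$ and nilpotent on $\fp_N$. These decompositions are compatible as $N$ varies. Their inverse limit gives $B=A\oplus\fp$ and (1).

The ring $A\simeq B/\fp$ is a complete local domain. Applying the retraction $\rho\colon B\to A$ shows that $\m^i\cap A=\m_A^i$. If $x=a/b\in\Frac A$ is integral over $A$, then $x\in B$ and $b\rho(x)=a$, so $x\in A$. This proves (2).

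If $\m_AB$ were $\m$-primary, then $B$ would be finite over $A$ by completeness. Since $\fp\cap A=0$, we would get $\fp=0$, and $\phi$ would be an automorphism. This proves (3).
\end{proof}

\begin{thm}\label{equidim}
Every minimal prime $\fs$ of $\m_AB$ satisfies $\dim B_\fs=\dim A$.
\end{thm}

\begin{proof}
Krull's height theorem gives $\dim B_\fs\le\dim A$. We prove the opposite inequality.

Let $f=\Spec\phi$ and $S=V(\m_AB)$. Since $\phi(\m_A)=\m_A$, we have $f^{-1}(S)=S$. As $f$ is finite and surjective, it permutes the generic points of $S$. After replacing $\phi$ by an iterate, we may assume that $\phi^{-1}(\fs)=\fs$. Then $\phi$ acts on $B_\fs$ and on $D=B/\fs$.

The ring $D$ has positive dimension and has $k=A/\m_A$ as a $\phi$-stable coefficient field. Its maximal ideal is the image of $\fp$, so $\phi$ is contracting on $D$. Put
\[
L=\Frac D,\qquad\fa_i=A\cap\fs^iB_\fs,\qquad G_i=\fa_i/\fa_{i+1}.
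\]
Since $\m_A\fa_i\subset\fa_{i+1}$, each $G_i$ is a finite-dimensional $k$-vector space. The ideals $\phi(\fa_i)\subset\fa_i$ of $A$ have the same finite colength, so they are equal. Thus $\phi$ acts on $G_i$ by a semilinear bijection.

\begin{cl}
The natural map $\mu\colon G_i\otimes_kL\to\fs^iB_\fs/\fs^{i+1}B_\fs$ is injective.
\end{cl}

\begin{proof}[Proof of Claim]
Suppose that $W=\ker\mu$ has dimension $r>0$. The semilinear map $\Phi=\phi\otimes\phi$ preserves $W$, and it preserves linear independence over $L$. So a generator $z$ of $\bigwedge^rW$ satisfies $\Phi(z)=\lambda z$ for some $\lambda\in L^\times$.

Write $z=\sum v_a\otimes z_a$ in a $k$-basis $(v_a)$ of $\bigwedge^rG_i$. The $k$-span $\Lambda\subset L$ of the coordinates $z_a$ does not depend on the basis. Since $(\phi(v_a))$ is another basis, we get $\phi(\Lambda)=\lambda\Lambda$. By Lemma \ref{system}, $\dim_k\Lambda=1$. In other words, the Pl\"ucker point of $W$ is defined over $k$, so $W=W_0\otimes_kL$ for a nonzero subspace $W_0\subset G_i$. But $\mu$ is injective on $G_i$ by the definition of $\fa_{i+1}$, a contradiction.
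\end{proof}

By Theorem \ref{chev}, there is a $c$ such that $\fa_{ci}\subset\m^i\cap A=\m_A^i$ for all $i$. The claim now gives
\[
\operatorname{length}(B_\fs/\fs^{ci}B_\fs)\ge\operatorname{length}(A/\fa_{ci})\ge\operatorname{length}(A/\m_A^i).
\]
Comparing the degrees of the Hilbert--Samuel polynomials, we conclude that $\dim B_\fs\ge\dim A$.
\end{proof}

\section{Local version of the main theorem}

We now combine the two preceding sections.

\begin{thm}\label{formal}
Let $B$ and $\phi$ be as in Convention \ref{complete}. If $B$ has bounded defect, then $B$ is pre-$\infty$-Du Bois.
\end{thm}

\begin{proof}
Write $B=A\oplus\fp$ as in Proposition \ref{fitting}, and fix $p$ and $j>0$.

\smallskip\noindent\textbf{Step 1.}
We show that $H^{p,j}(A)=0$. Let $\fs$ be a minimal prime of $\m_AB$. Since $\fs\ne\m$ and $B$ has bounded defect, we have $H^{p,j}(B_\fs)=0$.

Let $B'$ be the completion of $B_\fs$, which is a normal domain. Choose a coefficient field $k_0\subset A$ containing $\C$, and a coefficient field $k_1\subset B'$ containing $k_0$. This is possible in characteristic zero. Write $A=k_0[[t_1,\dots,t_s]]/J$ and put
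\[
A'=k_1[[t_1,\dots,t_s]]/Jk_1[[t_1,\dots,t_s]].
\]
Then $A\to B'$ factors through $A'$, and Lemma \ref{descent}(2) applies to $A\to A'$. In particular, $A'$ is a normal local domain of dimension $\dim A$.

The map $A'\to B'$ is finite, because the rings are complete with the same residue field and $\m_AB'$ is primary to the maximal ideal. By Theorem \ref{equidim} the two rings have the same dimension, so this map is injective. By the two parts of Lemma \ref{descent}, the composite
\[
H^{p,j}(A)\to H^{p,j}(A')\to H^{p,j}(B')
\]
is injective. It factors through $H^{p,j}(B_\fs)=0$.

\smallskip\noindent\textbf{Step 2.}
Let $u\in H^{p,j}(B)$. It vanishes in $H^{p,j}(B/\fp)\simeq H^{p,j}(A)=0$. Apply Proposition \ref{deep} with $P=B$ and $I=\fp$, and choose $e$ such that $\phi^e(\fp)\subset\m^N$. Then $\phi^e$ sends $u$ to zero. But $\phi^e$ acts injectively on $H^{p,j}(B)$ by Lemma \ref{descent}(1). Hence $u=0$.
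\end{proof}

\begin{thm}[Theorem \ref{introlocal}(1)]\label{local}
Let $(R,\m,\kappa)$ be a normal local domain essentially of finite type over $\C$, whose punctured spectrum is pre-$\infty$-Du Bois. If $R$ has a finite endomorphism $\phi$ with $\deg\phi>[\kappa:\phi(\kappa)]$, then $R$ is pre-$\infty$-Du Bois.
\end{thm}

\begin{proof}
By Nakayama's lemma, the degree condition implies that $\phi(\m)R\ne\m$. Extend the action of $\phi$ on $\kappa$ to an automorphism of $\overline\kappa$. This lifts $\phi$ to a finite endomorphism of the strict henselization $R^{\sh}$, and hence of its completion $B$. By faithful flatness $\phi(\m)B\neq\m B$, so the lift is not an automorphism. The assertion now follows from Theorem \ref{formal} and Lemma \ref{descent}(2).
\end{proof}

\section{Proof of the main theorem}

In this section, we prove Theorem \ref{main}(1). We first treat an arbitrary finite endomorphism, following the reduction to generic points used in \cite{BH} and \cite[Theorem 5.1]{Yos18}.

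\begin{defn}
Let $X$ be a normal integral scheme essentially of finite type over $\C$, and let $d\ge1$. We denote by $\Sigma_d(X)$ the set of points $x\in X$ such that some connected quasi-\'etale cover of $\Spec\sO^{\sh}_{X,x}$ of degree at most $d$ is not pre-$\infty$-Du Bois.
\end{defn}

Thus $\Sigma_1(X)$ is the locus where $X$ itself is not pre-$\infty$-Du Bois. By purity of the branch locus, $\Sigma_d(X)$ lies in the singular locus for every $d$.

\begin{lem}\label{constr}
There are finitely many \'etale maps $U_i\to X$ of finite type and quasi-\'etale covers $U_i'\to U_i$ of degree $d$ with the following property. For every $x\in X$, each connected quasi-\'etale cover of $\Spec\sO^{\sh}_{X,x}$ of degree at most $d$ is a strict localization of some $U_i'$. For each $x$ there are finitely many such covers up to isomorphism, and $\Sigma_d(X)$ is constructible.
\end{lem}

\begin{proof}
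Let $\iota\colon X_{\rm reg}\to X$ be the inclusion and $S_d$ the symmetric group. The \'etale sheaf of sets $R^1\iota_*S_d$ is constructible, by the finiteness theorem for non-abelian coefficients \cite[Expos\'e XXI]{ILO}. So it has finite stalks and is generated by finitely many local sections, which we may take to be classes of torsors.

By purity, its stalk at $x$ classifies the possibly disconnected quasi-\'etale covers of $\Spec\sO_{X,x}^{\sh}$ of degree $d$. Covers of smaller degree are components of these. We take for $U_i'$ the normalizations of the $U_i$ in the covers given by the generating sections. Then $\Sigma_d(X)$ is the union of the images of the closed loci where the $U_i'$ are not pre-$\infty$-Du Bois.
\end{proof}

\begin{thm}\label{general}
Let $X$ be as above, with a finite surjective endomorphism $f$. Let $Z$ be an irreducible component of the closure of $\Sigma_d(X)$. After replacing $f$ by an iterate, we have $f^{-1}(Z)=Z$, and $f$ is \'etale at the generic point of $Z$. In particular, $\deg(f|_Z)=\deg f$.
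\end{thm}

\begin{proof}
Call a finite extension of $\sO^{\sh}_{X,x}$ \emph{bad} if it is a connected quasi-\'etale cover of degree at most $d$ which is not pre-$\infty$-Du Bois. Let $R'$ be a bad extension of $\sO^{\sh}_{X,f(x)}$. Let $R''$ be the normalization of a dominant component of its base change to $\sO_{X,x}^{\sh}$. Then $R''$ is a quasi-\'etale cover of degree at most $d$, and it is a finite extension of $R'$. By Lemma \ref{descent}(1), it is bad. Hence $f^{-1}(\Sigma_d(X))\subset\Sigma_d(X)$.

Since $f$ is open, the closure $\Sigma$ of $\Sigma_d(X)$ also satisfies $f^{-1}(\Sigma)\subset\Sigma$. The chain $f^{-e}(\Sigma)$ stabilizes, and surjectivity then gives $f^{-1}(\Sigma)=\Sigma$. After iterating, $f$ maps each component of $\Sigma$ onto itself. Every component of $f^{-1}(Z)$ lies in $\Sigma$ and dominates $Z$, so $f^{-1}(Z)=Z$.

Let $\eta$ be the generic point of $Z$, and put $(R,\m)=\sO_{X,\eta}$. By constructibility, $\eta\in\Sigma_d(X)$. As in the proof of Theorem \ref{local}, $f$ induces a finite endomorphism $\phi$ of $R^{\sh}$. Suppose that $f$ is not \'etale at $\eta$. Then $\phi$ is not an automorphism, so $\deg\phi>1$ by normality.

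Starting from a bad extension $R'_0$ of $R^{\sh}$, the construction above gives bad extensions $R'_e$ and finite injections $R'_e\to R'_{e+1}$ over $\phi$. Two of the $R'_e$ are isomorphic over $R^{\sh}$ by Lemma \ref{constr}. So some bad extension $R'$ has a finite endomorphism $\psi$ lifting a positive iterate of $\phi$. In particular $\deg\psi>1$, and $\psi$ is not an automorphism of the completion $B$ of $R'$.

The ring $R'$ is the strict localization of some $U'_i$ at a point $\eta'$ over $\eta$. No proper generization of $\eta$ lies in $\Sigma_d(X)$, so the punctured spectrum of $\sO_{U_i',\eta'}$ is pre-$\infty$-Du Bois. Thus $B$ is normal and has bounded defect. By Theorem \ref{formal}, $B$ is pre-$\infty$-Du Bois, and then so is $R'$ by Lemma \ref{descent}(2). This is a contradiction.
\end{proof}

\begin{thm}[Theorem \ref{main}(1)]\label{global}
Let $X$ be a normal complex projective variety with an int-amplified endomorphism $f$. Then $\Sigma_d(X)=\emptyset$ for all $d$. Consequently, every quasi-\'etale cover of a scheme \'etale over $X$ is pre-$\infty$-Du Bois.
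\end{thm}

\begin{proof}
Put $n=\dim X$. Choose a very ample $H$ and a real $\theta>1$ such that $f^*H-\theta H$ is ample. With $H_e=(f^e)^*H$, the class $H_e-\theta^eH$ is nef. Hence
\begin{equation}\label{decay}
H_e^r\cdot H^{n-r}\le\theta^{-e}H_e^n=\theta^{-e}(\deg f)^eH^n\qquad(0\le r<n).
\end{equation}
Suppose that $\Sigma_d(X)\ne\emptyset$. After iterating, Theorem \ref{general} gives an invariant subvariety $Z$ of dimension $r<n$ with $\deg(f|_Z)=\deg f$. It is a component of a complete intersection of multiples of $H$. So there is a constant $C$ such that
\[
(\deg f)^e\,H^r\cdot Z=H_e^r\cdot Z\le C\,H_e^r\cdot H^{n-r}
\]
for all $e$. This contradicts \eqref{decay}.
\end{proof}

\begin{cor}[Theorem \ref{introlocal}(2)]\label{contr}
Let $R$ be a normal local domain essentially of finite type over $\C$ with a finite contracting endomorphism $\phi$. Then $R$ is pre-$\infty$-Du Bois.
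\end{cor}

\begin{proof}
Suppose not. After iterating, Theorem \ref{general} gives a totally invariant prime $\fq\ne0$ such that $\phi\colon R_\fq\to R_\fq$ is finite \'etale. Take $0\ne x\in\fq$. Then $R_\fq$ is free over $\phi^e(R_\fq)$, and $x\in\phi^e(\fq)R_\fq$. So the matrix of multiplication by $x$ has entries in $\phi^e(\fq R_\fq)$, and $b_{e,i}(x)\in\fq^{(i)}$ for all $e$ and $i$. Applying Lemma \ref{order} to the constant sequence $x_e=x$ gives a contradiction.
\end{proof}

\begin{eg}\label{noncontr}
The non-contracting case is needed for Theorem \ref{global}. Consider
\[
[z:w:t]\longmapsto[zt^2+w^3:z^3:t^3].
\]
Maps of this kind are familiar in the dynamics of $\PP^2$; see \cite{FJ}. This one commutes with $[z:w:t]\mapsto[-z:-w:t]$, so it induces a polarized endomorphism of the quotient. The image of $[0:0:1]$ is a totally invariant $A_1$ point. On its local ring, $\phi(z^2)=(z+w^3)^2\equiv z^2\not\equiv0\pmod{\m^2}$. Thus $\phi$ is not contracting.
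\end{eg}

\section{Log discrepancies and applications}

In this section, we prove Theorem \ref{main}(2) and record some consequences of Theorem \ref{main}(1).

\subsection{Surjections from a fixed variety}

Let $E$ be an exceptional prime divisor on a normal projective birational model $W\to X$. Put
\begin{align*}
A_X(E)&=1+\ord_EK_W-\inf_{m\geq1}\tfrac1m\ord_E\sO_X(-mK_X),\\
A^+_X(E)&=1+\ord_EK_W+\inf_{m\geq1}\tfrac1m\ord_E\sO_X(mK_X),
\end{align*}
where the sheaves are viewed as fractional ideals. The infima are also limits. These are the log discrepancies of \cite{BdFF} and of \cite{Yos18} respectively, and $X$ is valuative log canonical when $A_X^+\ge0$. Since $\sO_X(mK_X)\cdot\sO_X(-mK_X)\subset\sO_X$, we have $A_X\le A^+_X$.

The following proof averages over the extensions of a valuation, as is done for iterates in \cite[Section 3]{Yos26}. For isolated singularities, compare the volume inequality of \cite{BdFF}.

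\begin{thm}\label{bound}
Let $X$ and $Y$ be normal complex projective varieties of dimension $n$, with very ample divisors $H$ and $L$ respectively. Suppose that $A_X(E)<0$ for some $E$. Then there is a constant $C$ such that every surjective morphism $g\colon Y\to X$ satisfies
\[
(g^*H)^n\le C\,L\cdot(g^*H)^{n-1}.
\]
\end{thm}

\begin{proof}
For a nonzero rational $m$-canonical form $\omega$ and a divisorial valuation $v=t\ord_F$, put $\lambda_\omega(v)=t(1+\ord_F(\omega)/m)$. By the ramification formula, $\lambda_\omega(v)$ is unchanged when we pull $\omega$ back to a finite extension of the function field and extend $v$.

Let $\tau$ be the pullback of $\bigwedge_i dx_i/x_i$ by a finite map $Y\to\PP^n$. The coordinate hyperplanes form a log canonical boundary, so $\lambda_\tau\ge0$. Let $N$ be the divisor of zeros of $\tau$, and choose $a>0$ such that $|aL-N|\ne\emptyset$.

Write $K_X=\dv(\omega_0)$, $\tau=h\,g^*\omega_0$ and $\delta=\deg g$. Put $\omega=\Nm(h)\,\omega_0^{\otimes\delta}$. If $w_i$ are the extensions of $v$, with local degrees $n_i$, then the norm formula gives
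\[
\lambda_\omega(v)=\sum_i\frac{n_i}{\delta}\lambda_\tau(w_i)\ge0 .
\]
Applied to the prime divisors of $X$, the same formula shows that $\dv_X(\omega)\le g_*N$.

Let $b=H^{n-1}\cdot g_*N$, so that $b\le aL\cdot(g^*H)^{n-1}$. Push $g_*N$ forward by a finite linear projection $X\to\PP^n$ and pull it back. This gives $0\ne s\in H^0(X,bH)$ with $\dv(s)\ge g_*N$. Taking degrees with respect to an ample divisor on $W$, we find that $\ord_E(s)\le C_0b$, where $C_0$ depends only on $H$ and $E$.

After trivializing $H$ at the center of $E$, the function $s/\Nm(h)$ is a local section of $\sO_X(-\delta K_X)$. Therefore
\[
A_X(E)\ge\lambda_\omega(\ord_E)-\frac{\ord_E(s)}\delta\ge-C_0\,a\,H^n\,\frac{L\cdot(g^*H)^{n-1}}{(g^*H)^n},
\]
which proves the theorem.
\end{proof}

\begin{cor}[Theorem \ref{main}(2)]\label{lc}
If a normal complex projective variety $X$ has an int-amplified endomorphism $f$, then $A^+_X\ge A_X\ge0$.
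\end{cor}

\begin{proof}
Apply Theorem \ref{bound} with $Y=X$, $L=H$ and $g=f^e$, and use \eqref{decay}.
\end{proof}

\subsection{Hodge theory and ordinary double points}

The next result extends Danilov's description of the Hodge filtration of a projective toric variety.

\begin{cor}
Let $X$ be a normal complex projective variety with an int-amplified endomorphism. Then
\[
\operatorname{Gr}_F^pH^{p+q}(X,\C)\simeq H^q(X,\mathcal H^0(\DB_X^p))
\]
for all $p,q$. If $X$ has rational singularities, then $\DB^p_X$ is quasi-isomorphic to the sheaf of reflexive $p$-forms for every $p$.
\end{cor}

\begin{proof}
For any projective variety, the left-hand side is $\mathbb H^q(X,\DB^p_X)$. So the first assertion follows from Theorem \ref{global}. For rational singularities, $\mathcal H^0(\DB^p_X)$ is the sheaf of reflexive forms by \cite{KS}.
\end{proof}

\begin{eg}\label{odp}
Let $Q\subset\PP^{r+1}$ be a smooth quadric of dimension $r\ge3$. The twisted normal sequence
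\[
0\to T_Q(-2)\to T_{\PP^{r+1}}(-2)|_Q\to\sO_Q\to0
\]
shows that $H^1(Q,\Omega_Q^{r-1}(r-2))=H^1(Q,T_Q(-2))\ne0$. By the computation of the Du Bois complexes of cones \cite[Section 7]{SVV}, the cone over $Q$ is not pre-$(r-1)$-Du Bois.

Hence a normal projective variety of dimension at least four with an ordinary double point has no int-amplified endomorphism, whatever its other singularities are. The projective cone over $Q$ is a Gorenstein terminal Fano variety, so neither log canonicity nor being of Calabi--Yau type excludes it.
\end{eg}

\end{document}
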